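# A short proof of the Honda–Morando theorem on tempered-stratified ultradistributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Honda and Morando proved that tempered-stratified ultradistributions form a sheaf on the subanalytic site of a real surface. They also proved that, in every dimension, these agree with tempered ultradistributions on the complement of a 1-regular set. We give a short proof of their full theorem, for the Beurling and Roumieu classes together. The analysis is one telescoping sum of Taylor polynomials, and the surface case follows by cutting a rectangle along monotone arcs. No Whitney extension theorem and no duality theory are used.

## 1. Introduction

### 1.1. The theorem

Throughout, $X$ is a real analytic manifold, countable at infinity, and $s>1$. The symbol $*$ means $(s)$ (Beurling) or $\{s\}$ (Roumieu). Words marked "resp." refer to the Roumieu case.

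For $E\subset\mathbb R^n$ and $h>0$ put
$$
\|\varphi\|_{E,h}=\sup_{\alpha}\ \sup_{x\in E}\frac{|\partial^\alpha\varphi(x)|}{h^{|\alpha|}\,|\alpha|!^{\,s}},
\qquad \|\varphi\|_h=\|\varphi\|_{\mathbb R^n,h}.
$$
Leibniz's rule gives
$$
\|\varphi\psi\|_{E,h+k}\le\|\varphi\|_{E,h}\,\|\psi\|_{E,k}. \tag{1}
$$
A smooth function is *of class $*$* if, on each compact $E$, its norm is finite for every (resp. some) $h$. *Test functions* are the compactly supported functions of class $*$. An *ultradistribution* is a linear form $u$ on test functions such that, for each compact $E$ and some (resp. every) $h$, there is a constant $C$ with $|u(\varphi)|\le C\|\varphi\|_h$ whenever $\operatorname{supp}\varphi\subset E$. These notions pass to $X$ through analytic charts, with test densities in place of test functions.

For closed $A\subset X$, let $\Gamma_A$ be the space of ultradistributions on $X$ supported in $A$. If $(A_i)$ is locally finite and $G_i\subset\Gamma_{A_i}$, then $\sum_iG_i$ denotes the set of all the (locally finite) sums $\sum_i u_i$ with $u_i\in G_i$.

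A *stratification* of $X$ is a locally finite partition into subanalytic submanifolds. If a closed subanalytic set $A$ is a union of strata, those strata form a *stratification of $A$*. The *stratified ultradistributions* on $A$ are the elements of
$$
S(A)=\bigcap_{(A_i)}\ \sum_i\Gamma_{\overline{A_i}},
$$
where $(A_i)$ runs over the stratifications of $A$. This is the space $\mathcal{SD}b^*_{[A]}(X)$ of [HM]. For open subanalytic $U$, the *tempered-stratified* and the *tempered* ultradistributions on $U$ are
$$
\mathcal Db^{*ts}(U)=\Gamma_X/S(X\setminus U),\qquad
\mathcal Db^{*t}(U)=\Gamma_X/\Gamma_{X\setminus U}.
$$

Call a closed set $A$ *regular* if every point of $X$ has a chart, a neighbourhood $N$ in that chart and a constant $\kappa$ with the following property: any $a,b\in A\cap N$ are joined, within the chart, by a curve in $A$ of length at most $\kappa|a-b|$. Shrinking $N$ keeps these curves in any prescribed neighbourhood of the point. The *1-regular* sets of [HM] are defined in the same way with subanalytic curves, so closed 1-regular sets are regular.

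The site $X_{sa}$ consists of the relatively compact open subanalytic sets. Its coverings are those that admit a finite subcovering. Let $\mathcal D_X$ be the sheaf of analytic differential operators. Then $\varrho_!\mathcal D_X$ is the sheaf on $X_{sa}$ associated with the presheaf $U\mapsto\Gamma(\overline U,\mathcal D_X)$.

**Theorem** (Honda–Morando [HM, Theorem 3.2.1]). *Let $U,V\subset X$ be open and subanalytic.*

1. *The ring $\Gamma(\overline U,\mathcal D_X)$ acts on $\mathcal Db^{*ts}(U)$.*
2. *The sequence*
$$
\mathcal Db^{*ts}(U\cup V)\to\mathcal Db^{*ts}(U)\oplus\mathcal Db^{*ts}(V)\to\mathcal Db^{*ts}(U\cap V)\to0
$$
*is exact. If $\dim X\le2$, the first map is injective, and $\mathcal Db^{*ts}$ is a sheaf on $X_{sa}$ and a $\varrho_!\mathcal D_X$-module.*
3. *If $X\setminus U$ is 1-regular, then $\mathcal Db^{*ts}(U)=\mathcal Db^{*t}(U)$.*

### 1.2. Previous work and what is new

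The only earlier proof I know is the one in [HM]. It has five stages.

- It quotes the Whitney–Kantor extension theorem for Gevrey jets and the associated duality [Kan].
- It constructs stratified Whitney jets and their FS and DFS topologies (§2.2).
- It proves that ordinary Whitney jets are dense among the stratified ones, using growth indicators and entire functions (Appendix A).
- It identifies $S(A)$ with the dual of the stratified jets (Theorem 2.4.3).
- It treats surfaces by induction over special 1-regular stratifications, analysing the angles at their vertices (§3.1).

What is new here is the proof. None of these five stages is used or reproved. Two direct arguments replace them.

First, an explicit formula writes an ultradistribution on a regular set as a series of derivatives of measures on that set (Proposition 2). Measures can be restricted to subsets, so the ultradistribution splits along every locally finite closed cover. Second, a short computation shows that the identity $S(A)\cap S(B)=S(A\cap B)$ survives gluing along a monotone arc (Proposition 5).

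Representations by measures are classical. For distributions this is the Whitney–Schwartz theorem (see [Kak]). For ultradistributions, see Lambert [L] and the related decomposition results in [Kan, CK]. I do not claim the statement of Proposition 2 as new. The point is its short direct proof, which borrows three known devices:

- cutoffs made by repeated convolution (see [Hö, §§1.3–1.4]);
- Whitney's idea of moving the base point of a Taylor polynomial along a curve [W];
- tying the degree of a Taylor polynomial to the scale, as in Dyn'kin [Dy] and Bruna [B].

### 1.3. Results used without proof

From analysis we use only the basic calculus of ultradistributions [Ko]. Partitions of unity of class $(s)$ exist. Ultradistributions form a sheaf on $X$, on which differential operators with coefficients of class $*$ act. Convolution obeys the usual rules.

From subanalytic geometry we use stability under Boolean operations and closure, and the fact that a compact subanalytic set has finitely many components. We also use three standard, purely geometric theorems.

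**(G1) Stratification** [KS1, Ch. VIII]. Every locally finite covering of $X$ by subanalytic sets is refined by a stratification.

**(G2) Kurdyka's theorem** [Ku, KO], which is also an input in [HM]. Every compact subanalytic subset of $\mathbb R^n$ is a finite union of compact subanalytic sets $Z$ with the following property: for some $\kappa$, any $a,b\in Z$ are joined in $Z$ by a curve of length at most $\kappa|a-b|$.

**(G3) Cell decomposition and monotonicity in the plane** [vdD]. Let $A,B$ be compact subanalytic subsets of a rectangle $J_0\times[c,d]$, where $J_0$ is a compact interval. Then $J_0$ can be subdivided into finitely many compact intervals $J$ such that, over each $J$, there are continuous monotone functions
$$
c=f_0\le f_1\le\dots\le f_k=d
$$
with subanalytic graphs and with the following properties. The inequalities are strict on $\operatorname{int}J$. Each open band $\{x\in\operatorname{int}J,\ f_{j-1}(x)<y<f_j(x)\}$ is contained in $A$ or disjoint from $A$, and likewise for $B$. (Constants count as monotone. The functions extend to the endpoints of $J$ because they are bounded and monotone.)

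## 2. Ultradistributions on a regular set

**Lemma 1.** *There is a constant $C=C(n,s)$ with the following property. Let $h>0$, let $m\ge1$ be an integer, and put $\delta=m^{1-s}/h$. Then $\mathbb R^n$ has a partition of unity $(\chi_j)_{j\in\mathbb Z^n}$ of class $(s)$ with*
$$
\operatorname{supp}\chi_j\subset\delta\,(j+[-1,1]^n),\qquad \|\chi_j\|_h\le C^m .
$$

*Proof.* Fix $\eta\ge0$ of class $(s)$, supported in $[-\frac12,\frac12]^n$, with integral $1$. There is a constant $c$ such that $\|\partial^\alpha\eta\|_{L^1}\le c\,2^{-s|\alpha|}|\alpha|!^s$ for all $\alpha$. Put $r=\delta/m$ and $\eta_r=r^{-n}\eta(\cdot/r)$. Let $\chi_j$ be the indicator function of $\delta(j+[-\frac12,\frac12)^n)$ convolved $m$ times with $\eta_r$. These functions are of class $(s)$, sum to $1$, and have the stated supports.

Let $|\alpha|=N$. The multinomial coefficients $N!/(N_1!\cdots N_m!)$ sum to $m^N$, and there are at most $2^{N+m}$ of them. So some decomposition $N=N_1+\dots+N_m$ satisfies
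$$
N_1!\cdots N_m!\le2^{N+m}N!\,m^{-N}.
$$
Put $N_i$ of the derivatives on the $i$-th factor $\eta_r$. Since $rm^s=1/h$, we get
$$
|\partial^\alpha\chi_j|\le c^m(2^sr)^{-N}(N_1!\cdots N_m!)^s\le(2^sc)^m\,h^N N!^s. \qquad\square
$$

**Proposition 2.** *Let $K\subset L\subset\mathbb R^n$ be compact. Suppose that any $a,b\in K$ are joined by a curve in $L$ of length at most $\kappa|a-b|$. Let $u$ be an ultradistribution supported in $K$. Then there are complex measures $\mu_\alpha$ on $L$ such that*
$$
u(\varphi)=\sum_\alpha\int\partial^\alpha\varphi\,d\mu_\alpha , \tag{2}
$$
*and whose total variations satisfy*
$$
\sum_\alpha\|\mu_\alpha\|\,h^{|\alpha|}|\alpha|!^s<\infty\quad\text{for some (resp. every) }h>0. \tag{3}
$$

Conversely, for any measures on $L$ satisfying (3), the series in (2) clearly defines an ultradistribution. It is supported in every closed set that carries all the measures.

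*Proof.* Write $f\lesssim g$ if $f\le C^mg$, where $m\ge1$ is the running index and $C$ depends only on $u,K,\kappa,n,s$.

**Step 1: the scales.** Since $u$ has compact support, a cutoff and (1) show that $|u(\varphi)|\le C(h)\|\varphi\|_h$ for all test functions $\varphi$, for some (resp. every) $h$. We choose numbers $h_m>0$ with $h_m\le h_{m+1}\le2h_m$ and
$$
|u(\varphi)|\lesssim\|\varphi\|_{3h_m}. \tag{4}
$$
In the Beurling case a constant sequence will do. In the Roumieu case let $h_1=1$, and let $h_{m+1}=2h_m$ if $C(6h_m)\le m$ and $h_{m+1}=h_m$ otherwise. Then $C(3h_m)\le\max(C(3),m)$, which gives (4). In this case also $h_m\to\infty$, because every value is eventually doubled.

Put $\delta_m=m^{1-s}/h_m$. Then $\delta_{m-1}\le2^s\delta_m$, and so $1/\delta_m\lesssim1$.

**Step 2: a telescoping sum.** Apply Lemma 1 to $m$ and $h_m$. Let $\mathcal P_m$ consist of the members of the partition whose supports meet $K$. They sum to $1$ near $K$, and
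$$
\#\mathcal P_m\le(3+\operatorname{diam}K/\delta_m)^n\lesssim1.
$$
For each $\chi\in\mathcal P_m$ choose $a_\chi\in K\cap\operatorname{supp}\chi$. Let $T_a^m\varphi$ be the Taylor polynomial of $\varphi$ of degree $m$ at $a$, and define
$$
u_m(\varphi)=\sum_{\chi\in\mathcal P_m}u\big(\chi\,T^m_{a_\chi}\varphi\big).
$$
For $m\ge2$ we have
$$
u_m(\varphi)-u_{m-1}(\varphi)=\sum_{\chi\in\mathcal P_{m-1},\ \psi\in\mathcal P_m}
u\Big(\chi\psi\,\big(T^m_{a_\psi}\varphi-T^{m-1}_{a_\chi}\varphi\big)\Big). \tag{5}
$$

**Step 3: one term of (5).** Fix a pair with $\chi\psi\ne0$, and write $a=a_\chi$, $b=a_\psi$. Then $|a-b|\le2\sqrt n\,(\delta_{m-1}+\delta_m)$. Join $a$ to $b$ by a curve $\gamma$ in $L$ as in the hypothesis. For a constant $c=c(n,s,\kappa)\ge1$, the length of $\gamma$ is at most $c\delta_m$, and $|x-y|\le c\delta_m$ for all $x\in\operatorname{supp}\psi$ and $y\in\gamma$.

When a Taylor polynomial is differentiated with respect to its base point, all but the top terms cancel:
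$$
\frac{\partial}{\partial y_i}\,T_y^{m-1}\varphi(x)=\sum_{|\beta|=m-1}\partial_i\partial^\beta\varphi(y)\,\frac{(x-y)^\beta}{\beta!}.
$$
Integrating along $\gamma$ gives $T_b^{m-1}\varphi-T_a^{m-1}\varphi$. Add the terms of degree $m$ at $b$, and apply the linear form $p\mapsto u(\chi\psi p)$ on the finite-dimensional space of polynomials of degree at most $m$. Our term of (5) becomes
$$
\sum_{|\beta|=m}M_\beta(b)\,\partial^\beta\varphi(b)
+\sum_{i=1}^n\ \sum_{|\beta|=m-1}\int_\gamma M_\beta(y)\,\partial_i\partial^\beta\varphi(y)\,dy_i , \tag{6}
$$
where
$$
M_\beta(y)=\frac1{\beta!}\,u\big(\chi\psi\,(\cdot-y)^\beta\big).
$$
Thus (6) integrates the derivatives of $\varphi$ of order exactly $m$ against measures on $L$.

To estimate these measures, let $x\in\operatorname{supp}\psi$, $y\in\gamma$ and $|\beta|\le m$. Using $m/\delta_m=h_mm^s$ and $m^k\le e^mk!$, we get for every multi-index $\nu$
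$$
|\partial_x^\nu(x-y)^\beta|\le c^m\delta_m^{|\beta|}\,(m/\delta_m)^{|\nu|}
\le(ce^s)^m\,\delta_m^{|\beta|}\,h_m^{|\nu|}\,|\nu|!^s .
$$
Hence $\|(\cdot-y)^\beta\|_{\operatorname{supp}\psi,\,h_m}\lesssim\delta_m^{|\beta|}$. By Lemma 1 and $h_{m-1}\le h_m$, we also have $\|\chi\|_{h_m}\lesssim1$ and $\|\psi\|_{h_m}\lesssim1$. Now (1), (4) and $|\beta|!\le n^{|\beta|}\beta!$ give
$$
|M_\beta(y)|\lesssim\delta_m^{|\beta|}/|\beta|! .
$$
There are at most $2n^m$ summands in (6), and $\gamma$ has length at most $c\delta_m$. So the measures in (6) have total mass $\lesssim\delta_m^m/m!$.

**Step 4: summation.** The number of pairs in (5) is $\lesssim1$. Adding their contributions, we obtain measures $\mu_\alpha$ on $L$, for $|\alpha|=m\ge2$, such that
$$
u_m(\varphi)-u_{m-1}(\varphi)=\sum_{|\alpha|=m}\int\partial^\alpha\varphi\,d\mu_\alpha,
\qquad
\sum_{|\alpha|=m}\|\mu_\alpha\|\lesssim\frac{\delta_m^m}{m!}\le\frac1{h_m^m\,m!^s}.
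$$
The last inequality uses $m^m\ge m!$. By its definition, $u_1(\varphi)=\sum_{|\alpha|\le1}\int\partial^\alpha\varphi\,d\mu_\alpha$ for some finitely supported measures $\mu_\alpha$ on $K$.

The terms of order $m\ge2$ in (3) add up to at most $(Ch/h_m)^m$. So (3) holds for small $h$, and for every $h$ when $h_m\to\infty$. The series in (2) therefore defines an ultradistribution $v$ supported in $L$.

It remains to show that $w=u-v$ vanishes. For a polynomial $p$ and $m>\deg p$ we have $T^m_ap=p$, and hence $v(p)=u_m(p)=u(p)$. So the compactly supported ultradistribution $w$ annihilates polynomials. For any test function $\theta$, the function $w*\theta$ is continuous with compact support, and
$$
(w*\theta)*p=w*(\theta*p)=0,
$$
because $\theta*p$ is a polynomial. Thus all moments of $w*\theta$ vanish. By the Weierstrass approximation theorem, $w*\theta=0$. Evaluating at $0$ gives $w=0$. $\square$

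**Corollary 3.** *If a regular set $A\subset X$ is the union of a locally finite family of closed sets $A_i$, then $\Gamma_A=\sum_i\Gamma_{A_i}$.*

*Proof.* Let $u\in\Gamma_A$. It suffices to split $u$ near each point. Indeed, suppose that $u=\sum_iu_{k,i}$ on the members $W_k$ of an open covering, with $u_{k,i}$ supported in $A_i$. Then we may take $u_i=\sum_k\theta_ku_{k,i}$, where $(\theta_k)$ is a locally finite partition of unity subordinate to $(W_k)$.

After multiplying by a cutoff, we may therefore assume that Proposition 2 applies to $u$ in a chart, with $L$ a compact subset of $A$ in that chart. Partition $L$ into finitely many Borel sets $E_i\subset A_i$, and put
$$
u_i(\varphi)=\sum_\alpha\int_{E_i}\partial^\alpha\varphi\,d\mu_\alpha .
$$
The restricted measures still satisfy (3). So $u_i\in\Gamma_{A_i}$ and $u=\sum_iu_i$. $\square$

## 3. The spaces $S(A)$

A *cover* of a closed subanalytic set $A$ will mean a locally finite family of closed subanalytic sets with union $A$. The closures of the strata of a stratification of $A$ form a cover. Conversely, apply (G1) to a cover together with $X\setminus A$. This gives a stratification of $A$ in which the closure of each stratum lies in a member of the cover. Grouping terms, we obtain
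$$
S(A)=\bigcap_{\text{covers }(A_i)\text{ of }A}\ \sum_i\Gamma_{A_i}. \tag{7}
$$
Clearly $S(A)\subset\Gamma_A$. Differential operators with coefficients of class $*$ preserve $S(A)$, since they commute with locally finite sums and do not enlarge supports.

**Lemma 4.** *Let $A,B\subset X$ be closed and subanalytic.*

*(a) If $A$ is regular, then $S(A)=\Gamma_A$. In particular $S(X)=\Gamma_X$.*

*(b) For every cover $(A_i)$ of $A$, we have $S(A)=\sum_iS(A_i)$. In particular $S(A\cup B)=S(A)+S(B)$, and $S$ preserves inclusions.*

*(c) If $u\in S(A)$ and $\operatorname{supp}u\subset\operatorname{int}B$, then $u\in S(A\cap B)$.*

*Proof.* (a) This follows from Corollary 3 and (7).

(b) Let $u_i\in S(A_i)$, and let $(B_j)$ be any cover of $A$. By (7), $u_i=\sum_ju_{ij}$ with $u_{ij}\in\Gamma_{A_i\cap B_j}$. Then
$$
\sum_iu_i=\sum_j\Big(\sum_iu_{ij}\Big)\in\sum_j\Gamma_{B_j}.
$$
This proves $\sum_iS(A_i)\subset S(A)$.

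For the converse, apply (G2) in a locally finite family of compact coordinate balls covering $X$. This gives each $A_i$ a cover by regular sets $Z_{ik}$. Together these sets form a cover of $A$. So every $u\in S(A)$ can be written as $\sum_{i,k}u_{ik}$, with $u_{ik}\in\Gamma_{Z_{ik}}=S(Z_{ik})$. By the inclusion already proved, $\sum_ku_{ik}\in S(A_i)$.

(c) By (b), $u=u'+u''$ with $u'\in S(A\cap B)$ and $u''\in S(A\setminus\operatorname{int}B)$. Take $\theta$ of class $(s)$, supported in $\operatorname{int}B$ and equal to $1$ near $\operatorname{supp}u$. Then $u=\theta u=\theta u'\in S(A\cap B)$. $\square$

## 4. Surfaces

**Proposition 5.** *If $\dim X\le2$, then $S(A)\cap S(B)=S(A\cap B)$ for all closed subanalytic $A,B\subset X$.*

*Proof.* Fix $A$ and $B$. For closed subanalytic $D$ put
$$
I(D)=S(A\cap D)\cap S(B\cap D).
$$
This space contains $S(A\cap B\cap D)$. Call $D$ *good* if the two are equal. We must show that $X$ is good.

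Call $D$ *thin* if all its closed subanalytic subsets are regular. There are three rules.

**(i) If $D\subset A$ or $D\subset B$, then $D$ is good.** If, say, $D\subset A$, then $I(D)\subset S(B\cap D)=S(A\cap B\cap D)$.

**(ii) Thin sets are good.** By Lemma 4(a), $I(D)\subset\Gamma_{A\cap B\cap D}=S(A\cap B\cap D)$.

**(iii) If $D,D'$ are good and $T=D\cap D'$ is thin, then $D\cup D'$ is good.** Let $u\in I(D\cup D')$. By Lemma 4(b), $u=a+a'=b+b'$ with
$$
a\in S(A\cap D),\quad a'\in S(A\cap D'),\quad b\in S(B\cap D),\quad b'\in S(B\cap D').
$$
The difference $a-b=b'-a'$ is supported in the regular set $(A\cup B)\cap T$. By Lemma 4(a) and (b), it equals $a''-b''$ for some $a''\in S(A\cap T)$ and $b''\in S(B\cap T)$. Hence
$$
a-a''=b-b''\in I(D),\qquad a'+a''=b'+b''\in I(D').
$$
These two elements add up to $u$. Since $D$ and $D'$ are good, $u\in S(A\cap B\cap(D\cup D'))$. This proves (iii).

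If $\dim X\le1$, every closed subanalytic set is locally empty, a point or an interval. So $X$ is thin, and (ii) finishes the proof. Assume from now on that $\dim X=2$.

Finite sets are thin. In a chart, so are compact vertical segments and the graphs of continuous monotone subanalytic functions on compact intervals. Indeed, a closed subanalytic subset of such an arc is a finite disjoint union of points and compact subarcs. Moreover, the subarc from $p$ to $q$ has length at most
$$
|p_1-q_1|+|p_2-q_2|\le\sqrt2\,|p-q|.
$$

We claim that every compact coordinate rectangle $R$ is good. Apply (G3) to $A\cap R$ and $B\cap R$. Over one of the intervals $J$, consider the closed bands
$$
D_j=\{x\in J,\ f_{j-1}(x)\le y\le f_j(x)\}.
$$
Each $D_j$ is the closure of the corresponding open band. If that open band lies in $A$ or in $B$, then $D_j$ is good by (i). Otherwise $A$ and $B$ meet $D_j$ only in $\partial D_j$, so it suffices to show that $\partial D_j$ is good. This boundary consists of two monotone graphs and two vertical segments, which may be points. These four thin sets have pairwise finite intersections, so their union is good by (ii) and (iii).

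Thus every $D_j$ is good. The set $(D_1\cup\dots\cup D_j)\cap D_{j+1}$ is the graph of $f_j$, which is thin. By (iii) and induction, the whole strip over $J$ is good. Now add the strips from left to right. Each meets the union of the preceding ones in a vertical segment, so $R$ is good by (iii). This proves the claim.

Finally, let $u\in S(A)\cap S(B)$. Choose a locally finite family of compact coordinate rectangles $R_k$, and a partition of unity $(\theta_k)$ of class $(s)$ with $\operatorname{supp}\theta_k\subset\operatorname{int}R_k$. By Lemma 4(c) and the claim,
$$
\theta_ku\in I(R_k)=S(A\cap B\cap R_k).
$$
By Lemma 4(b), $u=\sum_k\theta_ku\in S(A\cap B)$. $\square$

## 5. Proof of the Theorem

Put $A=X\setminus U$ and $B=X\setminus V$. Since $S$ preserves inclusions, $\mathcal Db^{*ts}$ is a presheaf.

**Part 1.** Let $P$ be an analytic differential operator on an open neighbourhood $W$ of $\overline U$. Choose $\theta$ of class $(s)$, supported in $W$ and equal to $1$ near $\overline U$. The operator $\theta P$ preserves $S(A)$, so it acts on $\Gamma_X/S(A)$.

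An ultradistribution that vanishes near $\overline U$ belongs to $S(X)$ and is supported in $\operatorname{int}A$. It therefore lies in $S(A)$, by Lemma 4(c). So two operators that agree near $\overline U$ induce the same map on $\Gamma_X/S(A)$. Consequently the action depends only on the germ of $P$ along $\overline U$, and it respects sums, products and the identity. It also commutes with restriction to smaller open sets.

**Part 2.** The sequence is
$$
\Gamma_X/S(A\cap B)\to\Gamma_X/S(A)\oplus\Gamma_X/S(B)\to\Gamma_X/S(A\cup B)\to0,
$$
with maps $u\mapsto(u,u)$ and $(u,v)\mapsto u-v$. The second map is onto, and the composite is zero. If $u-v\in S(A\cup B)$, Lemma 4(b) gives $u-v=a-b$ with $a\in S(A)$ and $b\in S(B)$. Then $u-a=v-b$ maps to the class of $(u,v)$. So the sequence is exact.

The kernel of the first map is $\big(S(A)\cap S(B)\big)/S(A\cap B)$. When $\dim X\le2$ it vanishes, by Proposition 5. Also $\mathcal Db^{*ts}(\varnothing)=\Gamma_X/S(X)=0$. Every covering in $X_{sa}$ has a finite subcovering, so the sheaf axiom follows by induction from the case of two open sets (see [KS2, Proposition 6.4.1]). By Part 1, the presheaf of rings $U\mapsto\Gamma(\overline U,\mathcal D_X)$ acts on this sheaf. Hence so does its associated sheaf $\varrho_!\mathcal D_X$.

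**Part 3.** If $A$ is 1-regular, then $S(A)=\Gamma_A$ by Lemma 4(a). The two quotients are therefore equal. $\blacksquare$
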